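# Homogenization without structure: local effective coefficients for arbitrary rough media and thin domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every symmetric uniformly elliptic coefficient can be replaced by one that is constant on the cells of a grid of size $h$, with resolvent error $O(h^\gamma)$ for some $\gamma>0$. No periodicity, stationarity, regularity or scale separation is assumed. In dimension two every $\gamma<1$ is allowed, and in no dimension can the error be $o(h)$. As a consequence, the Neumann Laplacian on a domain of thickness $\varepsilon$ with arbitrary oscillating boundary profiles has a local effective equation. The error is $O(\varepsilon)$ in $\mathbb R^2$ and $O(\varepsilon^\gamma)$, for every $\gamma<1$, in $\mathbb R^3$.

## 1. Introduction

Arrieta and Villanueva-Pesqueira [AV] found the effective equation for thin domains $\{0<y<\varepsilon G(x,x/\varepsilon)\}$ whose amplitude and period vary with $x$. Behind such results lies a general question. Can a medium with no periodicity be replaced by a local differential equation without fine structure, and with what error?

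### Known results

1. **With structure, there are rates.** They are known for periodic [BS], locally periodic [Se], multiscale periodic [SXZ] and random [GO, AKM] coefficients, and for periodic thin domains [PS].
2. **Without structure, there is compactness.** This is the theorem of Spagnolo and Murat–Tartar [Sp, MT]; see [BFF] for thin films. It gives a local effective equation, but no rate.
3. **Without structure, there are rates for discrete models.** Målqvist and Peterseim [MP] obtain error $O(h)$ with interactions across $O(|\log h|)$ cells. Babuška and Lipton [BL] use instead a growing number of unknowns per cell. Ye [Ye] shows that Galerkin constructions with all locality parameters bounded cannot converge uniformly in energy.

The closest result is due to Gallistl and Peterseim [GP], who compress the model of [MP] to a piecewise constant tensor. Its ellipticity and its accuracy depend on conditions that must be checked a posteriori. To my knowledge, no unconditional algebraic rate for a local effective coefficient was known in any dimension $d\ge2$.

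### New results

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, let $V=H^1_0(D)$ or $H^1(D)$, and let $m$ be measurable with $0<m_0\le m\le m_1$. For a bounded coercive self-adjoint operator $A$ on $L^2(D;\mathbb R^d)$, define $u=R_Af\in V$ by
$$\langle A\nabla u,\nabla v\rangle+\int_D muv=\int_D fv\qquad(v\in V).$$
The *$h$-cells* are the cubes $h(z+(0,1)^d)$, $z\in\mathbb Z^d$. We assume
$$\lambda\le A\le\Lambda,\qquad \|1_cA1_{c'}\|\le\kappa\, e^{-\operatorname{dist}(c,c')/(\kappa h)}\quad\text{for all $h$-cells }c,c'.\tag{1.1}$$
Every measurable symmetric matrix field with $\lambda\le A(x)\le\Lambda$ satisfies (1.1) for every $h$, with $\kappa=\Lambda$. Nonlocal operators are included in order to treat thin domains.

**Theorem 1.** Let $0<\lambda'<\lambda\le\Lambda<\Lambda'$. There are $\gamma>0$ and $C$ with the following property. For every $h\in(0,1]$ and every $A$ satisfying (1.1), there is a symmetric matrix field $B$, constant on each $h$-cell, such that $\lambda'\le B\le\Lambda'$ and
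$$\|R_A-R_B\|_{L^2\to L^2}\le Ch^\gamma .$$
If $d=2$, one can take any $\gamma<1$. If $d=1$, one can take $\gamma=1$. The constant $C$ depends only on $\gamma,D,\lambda,\lambda',\Lambda,\Lambda',\kappa,m_0,m_1$.

If $\lambda<\Lambda$, the bound cannot be replaced by $o(h)$ in any dimension, even for smooth scalar $A$.

Next let $g_\pm:D\to[0,\infty)$ be lower semicontinuous, with $g_+\ge g_0>0$ and $g:=g_++g_-\le g_1$. They may depend on $\varepsilon\in(0,1]$ in any way. Put
$$\Omega=\{(x,y):x\in D,\ -\varepsilon g_-(x)<y<\varepsilon g_+(x)\}\subset\mathbb R^{d+1}.$$

**Theorem 2.** There is a symmetric matrix field $B$, constant on each $\varepsilon$-cell, with $g_0/2\le B\le2g_1$, such that for every $f\in L^2(\Omega)$ the solutions of the Neumann problems
$$-\Delta U+U=f\ \text{ in }\Omega,\qquad -\operatorname{div}(B\nabla u)+gu=\frac1\varepsilon\int f(x,y)\,dy\ \text{ in }D$$
satisfy $\|U-u\|_{L^2(\Omega)}\le C\varepsilon^\gamma\|f\|_{L^2(\Omega)}$. The exponents $\gamma$ are as in Theorem 1, and $C$ depends only on $\gamma,D,g_0,g_1$.

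These are existence theorems: the proof gives no efficient algorithm for $B$ when $d\ge2$. I do not know the best exponent for $d\ge3$, or whether $\gamma=1$ is attained for $d=2$.

### Method

We compensate for the error made in simplifying one region by modifying the medium nearby. In Section 3, a penalized minimization problem chooses sparse inclusions on many scales. They improve an error $\delta$ to $\delta^{1+c}$ at a polynomial cost in scale, which gives the algebraic rate.

In Section 5 we show that only boundedly many modes of each local error are visible from far away. In the plane these modes can be cancelled exactly, using the second-order effect of a small scalar perturbation.

## 2. Preliminaries

In Sections 2–5 we rescale so that cells have side $1$. Then $D$ becomes $D_h=h^{-1}D$, and we keep the name $V$. Cubes have vertices in $\mathbb Z^d$, and $3Q$ is the concentric dilate of $Q$. Balls are written $\mathbb B(x,r)$. We write $\|\cdot\|_U$ for the $L^2(U)$ norm, and extend vector fields by zero.

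A *medium* on an open set $U$ is a self-adjoint operator $X$ on $L^2(U;\mathbb R^d)$ such that $\lambda'/2\le X\le2\Lambda'$ and $1_cX1_{c'}=0$ unless the cells $c,c'$ touch. It is a *cell medium* if $\lambda'\le X\le\Lambda'$ and $1_cX1_{c'}=0$ for all $c\ne c'$.

A cell of a cell medium is *tame* if $\lambda\le X\le\Lambda$ on it. A cell medium is tame if all its cells are, and *simple* if it is a constant matrix on each cell. A function is *$X$-harmonic* where $\operatorname{div}X\nabla u=0$.

Every medium satisfies $\|X\phi-\phi X\|\le C\operatorname{Lip}\phi$. Suppose that $\langle X\nabla u+F,\nabla v\rangle=0$ for $v=\phi^2(u-t)$, where $t\in\mathbb R$, $0\le\phi\le1$ and $|\nabla\phi|\le1/r$. The usual computation gives the Caccioppoli inequality
$$\|\phi\nabla u\|\le C\big(r^{-1}\|u-t\|_{U'}+r^{-1}\|\nabla u\|_{U'}+\|F\|_{U'}\big),\tag{2.1}$$
where $U'$ is the $2\sqrt d$-neighbourhood of $\operatorname{supp}\phi$.

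Let $[F]$ be the function equal to $\|F\|_c$ on each cell $c$. For $p>2$ put
$$\alpha=1-2/p,\qquad \|F\|_{p,U}^2=|U|^\alpha\Big(\int_U[F]^p\Big)^{2/p}.$$
If disjoint cubes $T\subset U$ have union $E$, Hölder's inequality gives
$$\|F\|_E^2\le\sum_T\|F\|_{p,T}^2\le(|E|/|U|)^\alpha\|F\|_{p,U}^2.\tag{2.2}$$

**Lemma 3 (Meyers estimates).** There are $p>2$, $K$ and $C$, depending only on $D,\lambda',\Lambda'$, such that:

(a) If $X$ is a cell medium and $u$ is $X$-harmonic in $3Q$, then $\|\nabla u\|_{p,Q}\le C\|\nabla u\|_{3Q}$.

(b) If $X$ is a cell medium and $u\in g+H_0^1(Q)$ is $X$-harmonic, then $\|\nabla u\|_{p,Q}\le C\|\nabla g\|_{p,Q}$.

(c) Let $X$ be a medium on $D_h$, $x\in D_h$ and $1\le r\le1/(Ch)$. If $u\in V$ and $\langle X\nabla u,\nabla v\rangle=0$ for all $v\in V$ supported in $\mathbb B(x,Kr)$, then $\|\nabla u\|_{p,\mathbb B(x,r)}\le C\|\nabla u\|_{\mathbb B(x,Kr)}$.

*Proof.* In (b) work with $u-g$ and $F=X\nabla g$; otherwise take $F=0$. Put $f=[\nabla u]$ and $s=\max(1,2d/(d+2))$. Apply (2.1) and the Sobolev–Poincaré inequality, with $t=0$ near a Dirichlet boundary. On balls $\mathbb B$ of radius at least $r_0$ this gives
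$$\operatorname{avg}_{\mathbb B}f^2\le C(\operatorname{avg}_{C\mathbb B}f^s)^{2/s}+C\operatorname{avg}_{C\mathbb B}[F]^2+Cr_0^{-2}\operatorname{avg}_{C\mathbb B}f^2 .$$
On smaller balls the first term alone suffices, with a constant depending on $r_0$, because $f$ is constant on cells. Take $r_0$ large and apply the Gehring–Giaquinta–Modica lemma [Gi, Ch. V]. ∎

We fix $p$. We take $K$ so large that, if $G$ is an epigraph with the Lipschitz constant of $D$ and $0\in\overline G$, then $G\cap\mathbb B(0,2)$ lies in one component of $G\cap\mathbb B(0,K)$.

**Lemma 4 (H-compactness).** Let $X_j$ be rescaled media whose cell size tends to zero and whose domains eventually contain each compact subset of an open set $U$. Along a subsequence, there is a symmetric matrix field $\bar X$ on $U$, with the same bounds, that has the following property on every open subset.

If $u_j\rightharpoonup u$ and $v_j\rightharpoonup v$ in $H^1_{\rm loc}$, and $\operatorname{div}X_j\nabla u_j$ converges strongly in $H^{-1}_{\rm loc}$, then $X_j\nabla u_j\rightharpoonup\bar X\nabla u$ in $L^2_{\rm loc}$, and $X_j\nabla u_j\cdot\nabla v_j\to\bar X\nabla u\cdot\nabla v$ in distributions.

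If the $X_j$ are cell media whose non-tame volume tends to zero, then $\lambda\le\bar X\le\Lambda$.

*Proof.* We follow [MT]. The statement is local, so compress $X_j$ to a cube compactly contained in $U$. Along a subsequence, the Dirichlet solution operators converge weakly to a coercive, hence invertible, operator. So on a smaller cube there are functions $w_j^\xi\rightharpoonup\xi\cdot x$, linear in $\xi$, with $\operatorname{div}X_j\nabla w_j^\xi$ independent of $j$. Define $\bar X\xi$ as the weak limit of $X_j\nabla w_j^\xi$.

The commutator of $X_j$ with a test function $\phi$ tends to zero in norm. Hence $\int\phi X_j\nabla u_j\cdot\nabla w_j^\xi$ and $\int\phi\nabla u_j\cdot X_j\nabla w_j^\xi$ have the same limit. The div–curl lemma now gives the symmetry of $\bar X$ and both convergences.

Finally, $\int\phi^2\bar X\xi\cdot\xi=\lim\langle X_j\phi\nabla w_j^\xi,\phi\nabla w_j^\xi\rangle$. Weak lower semicontinuity gives the bounds. In the last case, discarding the non-tame cells does not affect weak limits, so $\bar X\xi\cdot\xi\ge\max(\lambda|\xi|^2,\Lambda^{-1}|\bar X\xi|^2)$. ∎

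## 3. An algebraic rate on cubes

All media in this section are cell media. Put
$$\mathcal E_X^Q(g)=\min_{u\in g+H_0^1(Q)}\langle X\nabla u,\nabla u\rangle_Q .$$
We use the same symbol for a quadratic form and its polarization. Let $d_Q(X,Y)$ be the least number such that
$$|\mathcal E_X^Q(g)-\mathcal E_Y^Q(g)|\le d_Q(X,Y)\,\|\nabla g\|_{p,Q}^2\qquad(g\in H^1(Q)).$$

**Theorem 5.** There are $\beta>0$ and $C$ such that, for every tame $A$ on a dyadic cube $Q$ of side $L$, some simple $B$ satisfies $d_Q(A,B)\le CL^{-\beta}$.

### 3.1 Three elementary estimates

*Gluing.* Suppose $X=Y$ outside disjoint cubes $T\subset Q$ with union $E$, and $d_T(X,Y)\le\delta$ for each $T$. Then
$$d_Q(X,Y)\le C\delta(|E|/|Q|)^\alpha.\tag{3.1}$$
Indeed, take the minimizer for one medium, and replace it in each $T$ by the minimizer for the other. Then use (2.2) and Lemma 3(b).

*One modification.* Suppose $X=Y$ outside a cube $S\subset Q$. Let $u$ be $X$-harmonic in $Q$, and let $u'\in u+H_0^1(Q)$ be $Y$-harmonic. Then $\|\nabla(u'-u)\|_Q\le C\|\nabla u\|_S$, and
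$$\Delta(u):=\mathcal E_Y^Q(u)-\mathcal E_X^Q(u)=\langle(Y-X)\nabla u,\nabla u'\rangle_S,\qquad|\Delta(u)|\le C\|\nabla u\|_S^2.\tag{3.2}$$
If $3S\subset Q$, the same replacement argument and Lemma 3(a), applied to $u$ and to $u'$, give
$$|\Delta(u)|\le C\,d_S(X,Y)\|\nabla u\|_{3S}^2.\tag{3.3}$$
We write $\Delta_{S,Z}$ for $\Delta$ when $Y$ equals the constant matrix $Z$ on $S$.

*Finitely many boundary data.* Let $r<1$ be dyadic, with $rL\ge1$. Consider the continuous multilinear finite elements of mesh $rL$ on $Q$, modulo constants. Choose a basis $(g_i)$ that is orthonormal for $\operatorname{avg}_Q|\nabla g|^2$. It has at most $Cr^{-d}$ elements, and $|\nabla g_i|^2\le Cr^{-d}$. Put $G(X)_{ik}=|Q|^{-1}\mathcal E_X^Q(g_i,g_k)$. With the Hilbert–Schmidt norm,
$$d_Q(X,Y)\le Cr^{\alpha/2}+C|G(X)-G(Y)|.\tag{3.4}$$
To see this, let $Ig$ be the Clément interpolant of $g$. Cut off $g-Ig$ to the boundary layer of width $rL$. The local interpolation estimates and (2.2) give $\mathcal E_X^Q(g-Ig)\le Cr^\alpha\|\nabla g\|_{p,Q}^2$, and likewise for $Y$. Since $\|\nabla Ig\|_Q\le C\|\nabla g\|_Q$, (3.4) follows.

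### 3.2 A good scale

Fix $X$ on $Q$, and let $\mathcal H$ be the space of $X$-harmonic functions in $H^1(Q)$. Let $\mathcal D_k(P)$ be the $k$-th generation of dyadic subcubes of $P$. Put $\xi_S(u)=\operatorname{avg}_S\nabla u$. Let $W_S\xi$ be the gradient of the $X$-harmonic function in $5S$ with boundary values $\xi\cdot x$. Thus $\|W_S\xi\|^2_{5S}\le C|S||\xi|^2$.

**Lemma 6.** Let $0<\tau\le\min(1,\lambda-\lambda',\Lambda'-\Lambda)$. There are $k_0$ and $\eta>0$, independent of $X$ and $Q$, with the following property. Suppose that
$$P\text{ is dyadic of side at least }2^{k_0},\quad 3P\subset Q,\quad\text{and the non-tame volume in $3P$ is at most }\eta|P|.\tag{3.5}$$
Then there are $k\in[2,k_0]$ and symmetric matrices $\lambda\le A_S\le\Lambda$, $S\in\mathcal D_k(P)$, such that for all $u\in\mathcal H$ and all symmetric matrices $-\tau\le b_S\le\tau$,
$$\sum_S\|\nabla u-W_S\xi_S(u)\|_{3S}^2\le\tau^2\|\nabla u\|_{3P}^2,\tag{3.6}$$
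$$\sum_S\big|\Delta_{S,A_S+b_S}(u)-|S|\,b_S\xi_S(u)\cdot\xi_S(u)\big|\le(1+2/\lambda')\tau^2\|\nabla u\|_{3P}^2.\tag{3.7}$$

*Proof.* Otherwise there are counterexamples $X_j$ with $k_0=j$ and $\eta=1/j$. Rescale $P$ to the unit cube. Lemma 4 gives a limit $\bar X$ on $3P$, with $\lambda\le\bar X\le\Lambda$. Put $A_S=\operatorname{avg}_S\bar X$ and
$$\omega_k^2=\sup_u\sum_{S\in\mathcal D_k(P)}\Big(\|\nabla u-\xi_S(u)\|_{5S}^2+\|(\bar X-A_S)\nabla u\|_{5S}^2\Big),$$
where $u$ ranges over $\bar X$-harmonic functions with $\|\nabla u\|_{3P}\le1$.

These gradients form a precompact set in $L^2(2P)$. The sums are uniformly bounded quadratic forms on $L^2(2P)$ that tend to zero on continuous fields. Hence $\omega_k\to0$. Fix $k$ so that $\omega_k/\tau^2$ is sufficiently small.

For large $j$ there are $u_j$, with $\|\nabla u_j\|_{3P}=1$, and $b_{S,j}$ that violate (3.6) or (3.7). We may assume that $u_j\rightharpoonup u$ in $H^1(3P)$ and $b_{S,j}\to b_S$.

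*Inequality (3.6).* Let $w_S$ be $\bar X$-harmonic in $5S$ with boundary values $\xi_S(u)\cdot x$. By (2.1), Rellich's theorem and Poincaré's inequality,
$$\limsup_j\|\nabla u_j-W_S\xi_S(u_j)\|_{3S}\le C\|\nabla u-\nabla w_S\|_{5S}.$$
Also $\|\nabla w_S-\xi_S(u)\|_{5S}\le C\|(\bar X-A_S)\xi_S(u)\|_{5S}$. So the left side of (3.6) has limsup at most $C\omega_k^2<\tau^2$.

*Inequality (3.7).* Fix $S$, put $Z_j=A_S+b_{S,j}$, and let $u_j'$ be as in (3.2). By Lemma 3(a) and (2.2), the energies of $u_j$ and $u_j'$ do not concentrate at $\partial S$. The function $u_j'$ solves a constant coefficient equation in $S$. Therefore, along a subsequence, $\nabla u_j'\to\nabla u+\nabla w$ strongly in $L^2(S)$, for some $w$. By Lemma 4, also $\langle X_j\nabla u_j,\nabla u_j\rangle_S\to\langle\bar X\nabla u,\nabla u\rangle_S$.

Test the equations for $u_j'$ and $u_j$ with $u_j'-u_j$ and subtract. The contribution from outside $S$ is nonnegative, so
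$$\langle Z_j\nabla u_j'-X_j\nabla u_j,\nabla u_j'-\nabla u_j\rangle_S\le0.$$
Put $E_S=A_S+b_S-\bar X$. In the limit we get $\lambda'\|\nabla w\|_S\le\|E_S\nabla u\|_S$. Now (3.2) gives
$$\big|\lim_j\Delta_{S,Z_j}(u_j)-\langle E_S\nabla u,\nabla u\rangle_S\big|\le\|E_S\nabla u\|_S^2/\lambda'.$$
Summing over $S$, the left side of (3.7) has limsup at most $2\tau^2/\lambda'+C\omega_k$. Thus both inequalities hold for large $j$ in the subsequence, a contradiction. ∎

### 3.3 A dual inequality

Fix a finite symmetric tensor $M=\sum M_{ik}u_i\otimes u_k$, with $u_i\in\mathcal H$. For a quadratic form $q$ put $q(M)=\sum M_{ik}q(u_i,u_k)$. Let $N(U)$ be the trace norm of the operator $\sum M_{ik}\nabla u_i\otimes\nabla u_k$ on $L^2(U;\mathbb R^d)$.

Diagonalize this operator as $\sum\sigma_i\nabla v_i\otimes\nabla v_i$, where $\sigma_i=\pm1$, $v_i\in\mathcal H$ and $\sum\|\nabla v_i\|_U^2=N(U)$. Two facts follow.

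- If $|q(u)|\le t\|\nabla u\|_U^2$ on $\mathcal H$, then $q(M)=\sum\sigma_iq(v_i)$ and $|q(M)|\le tN(U)$.
- If sets $U_i\subset U$ overlap at most $n$ times, then $\sum N(U_i)\le nN(U)$.

Define the best gain from a constant inclusion in $S$ by
$$\Gamma(S)=\sup_{\lambda'\le Z\le\Lambda'}\big(-\Delta_{S,Z}(M)\big)_+ .$$

**Lemma 7.** There are $k_0,\eta,C$, independent of $X,Q,M$, such that (3.5) implies
$$\sum_{T\in\mathcal D_{k_0}(P)}N(3T)\le\tfrac12N(3P)+C\sum_{k=2}^{k_0}\ \sum_{S\in\mathcal D_k(P)}\Gamma(S).$$

*Proof.* Apply Lemma 6 and diagonalize $M$ on $3P$. Put $\mu_S=\sum_i\sigma_i\,\xi_S(v_i)\otimes\xi_S(v_i)$, and let $|\mu_S|_1$ be its trace norm. The trace norm of $a\otimes a-a'\otimes a'$ is at most $\|a-a'\|(\|a\|+\|a'\|)$. So (3.6) and Cauchy–Schwarz give
$$\sum_SN(3S)\le C\sum_S|S||\mu_S|_1+C\tau N(3P).$$
Choose $b_S=-\tau\operatorname{sgn}\mu_S$ and apply (3.7) to each $v_i$. This gives
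$$\tau\sum_S|S||\mu_S|_1\le\sum_S\Gamma(S)+C\tau^2N(3P).$$
Finally, $\sum_TN(3T)\le3^d\sum_SN(3S)$. None of these constants depends on $\tau$, so we conclude by taking $\tau$ small. ∎

### 3.4 Superlinear improvement

Let $\mathsf P(L,\delta,\nu)$ be the following statement: for every tame $A$ on a dyadic cube $Q$ of side $L$, there is a simple $B$ with $d_Q(A,B)\le\delta$ and non-tame volume at most $\nu|Q|$. Put $\nu_0=\eta/(2\cdot3^d)$, with $\eta$ from Lemma 7.

**Proposition 8.** There is $C$ such that, for $\delta\le1/2$ and $\nu\le\nu_0$,
$$\mathsf P(\ell,\delta,\nu)\ \Longrightarrow\ \mathsf P\big(L,\,C\delta^{1+\alpha/2},\,\nu+\delta^{1/2}\big)\quad\text{for all dyadic }L\ge\delta^{-C}\ell.$$

*Proof.* **Parameters.** Put $\rho=\delta^4$. Choose a dyadic $r\asymp\delta^{4/\alpha}$ and an integer $J\asymp\log(1/\delta)$ with $2^{-J}r^{-2d}\le\rho$. Put $s=2^{Jk_0}\ell/L$. The hypothesis on $L$, with $C$ large, ensures $r^{-4d}s^{d\alpha}\le\rho\delta$. In particular $s\le\min(r,\delta)$ and $rL\ge1$.

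**A minimization problem.** Divide $Q$ into blocks $T$ of side $\ell$. Choose $B_T$ on each block by $\mathsf P(\ell,\delta,\nu)$. A configuration labels each block in one of three ways:

- a *raw* block carries $A$;
- a *model* block carries $B_T$;
- a *free* block carries any constant symmetric matrix between $\lambda'$ and $\Lambda'$.

Let $X$ be the resulting medium, and let $v_{\rm raw}$ and $v_{\rm free}$ be the volume fractions. Choose a configuration minimizing
$$|G(X)-G(A)|^2+\rho\,v_{\rm raw}+\rho\delta^{-1/2}v_{\rm free}.$$
The all-raw configuration has value $\rho$. Hence, by (3.4),
$$v_{\rm free}\le\delta^{1/2},\qquad d_Q(A,X)\le C\delta^2.\tag{3.8}$$
We will show that $v_{\rm raw}\le C\delta^{1/2}$.

**Optimality conditions.** Let $u_i$ be the $X$-harmonic extension of $g_i$. Define $M$ by $M_{ik}=(G(X)-G(A))_{ik}$. Put $e(S)=|Q|^{-1}\sum_i\|\nabla u_i\|_S^2$.

Lemma 3(b) gives $e(S)\le Cr^{-2d}(|S|/|Q|)^\alpha$. Thus $N(Q)\le Cr^{-2d}|Q|$. Also, for any disjoint cubes $S$ of side at most $sL$,
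$$\sum_Se(S)^2\le Cr^{-4d}s^{d\alpha}\le C\rho\delta.\tag{3.9}$$

By (3.2), a modification on $S$ changes $|G(X)-G(A)|^2$ by $2|Q|^{-1}\Delta(M)+O(e(S)^2)$. If the cube $S$ is a union of blocks, we may make them all free with the same matrix. Minimality gives
$$2\Gamma(S)\le\rho\delta^{-1/2}|S|+C|Q|e(S)^2.\tag{3.10}$$
We may also turn a raw block $T$ into a model block. If $3T\subset Q$, minimality and (3.3) give
$$\rho|T|\le C\delta N(3T)+C|Q|e(T)^2.\tag{3.11}$$

**Iteration over scales.** Say that a dyadic subcube of side $2^{jk_0}\ell$ has level $j$, for $0\le j\le J$. Call a cube $P$ of level at least $1$ *bad* if $3P\not\subset Q$ or if the free volume in $3P$ exceeds $\eta|P|/2$. By (3.8) and the Hardy–Littlewood maximal inequality, the union of the bad cubes has volume at most $C(s+\delta^{1/2})|Q|\le C\delta^{1/2}|Q|$.

Call a cube *good* if it is contained in no bad cube. Good cubes of level at least $1$ satisfy (3.5), because $\nu\le\nu_0$. For $j\ge1$, every good cube of level $j-1$ lies in a good cube of level $j$.

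Let $N_j$ be the sum of $N(3P)$ over the good cubes of level $j$. Lemma 7, (3.9) and (3.10) give
$$N_{j-1}\le\tfrac12N_j+C\rho\delta^{-1/2}|Q|.$$
Since $N_J\le3^dN(Q)$, it follows that $N_0\le C\rho\delta^{-1/2}|Q|$. Now sum (3.11) over the good raw blocks. Their volume is at most $C\delta^{1/2}|Q|$. Hence $v_{\rm raw}\le C\delta^{1/2}$.

**Conclusion.** Turn the remaining raw blocks into model blocks, and call the result $B$. By (3.1), $d_Q(X,B)\le C\delta^{1+\alpha/2}$. Combine this with (3.8). The non-tame fraction of $B$ is at most $\nu+v_{\rm free}$. ∎

*Proof of Theorem 5.* First, for each $\delta>0$, the statement $\mathsf P(L,\delta,0)$ holds for all large $L$. Otherwise rescale a sequence of counterexamples $A_j$ to the unit cube, and let $\bar X$ be the limit from Lemma 4. Let $B_j$ consist of the cell averages of $\bar X$. These media are tame and simple, and they converge to $\bar X$ in $L^2$. For fixed $r$, both $G(A_j)$ and $G(B_j)$ tend to $G(\bar X)$. For small $r$ this contradicts (3.4).

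Put $\delta_{i+1}=\delta_i^{1+\alpha/4}$, with $\delta_0$ so small that $C\delta_0^{\alpha/4}\le1$ and $\sum\delta_i^{1/2}\le\nu_0$. By Proposition 8, accuracy $\delta_i$ is available for all dyadic $L\ge L_i$, where $L_i<L_{i+1}\le2\delta_i^{-C}L_i$. The numbers $\log(1/\delta_i)$ grow geometrically, so $L_{i+1}\le L_0\delta_i^{-C'}$. For $L_i\le L<L_{i+1}$ we obtain $\delta_i\le(L_0/L)^{1/C'}$. ∎

## 4. From cubes to resolvents

We may assume that $h$ is small. Replace $h$ by $h\lceil\log^2h\rceil$, and delete the interactions between new cells that do not touch. By (1.1) and Schur's test, this changes $A$ by $O(h)$ in norm.

For $d\ge2$ the logarithm can be absorbed in the exponent. Moreover, the margins $\lambda-\lambda'$ and $\Lambda'-\Lambda$ are arbitrary. It therefore suffices to treat a medium $A$ on $D_h$ with $\lambda\le A\le\Lambda$, and to obtain $\lambda'-o(1)\le B\le\Lambda'+o(1)$.

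Let $a$ be a large power of $2$, and put $\ell=a^3$. Dyadic cubes of side $\ell$ that meet $D_h$ are called *tiles*.

On each dyadic cube $Q\subset D_h$ of side $a^2$, put $\tilde A=\sum_S1_SA1_S$, where $S$ runs over the dyadic subcubes of side $a$. Apply Theorem 5 to $\tilde A$, using these subcubes as cells, and call the result $B^0$. Enlarging the cells decreases $\|\cdot\|_{p,Q}$, by Jensen's inequality. So $d_Q(\tilde A,B^0)\le Ca^{-\beta}$ also holds for the norm built from unit cells. On the rest of $D_h$ put $\tilde A=B^0=\lambda I$.

A *state* is a medium
$$X=\theta\,\big(1_{\mathcal Z^c}A1_{\mathcal Z^c}+1_{\mathcal Z}B^0\big)\,\theta,$$
where $\mathcal Z$ is a union of tiles and $\theta>0$ is constant on tiles, with $\frac12\le\theta^2\le2$. *Switching* a tile $T\not\subset\mathcal Z$ means adding it to $\mathcal Z$. Call the new state $Y$.

Choose $x_T\in T\cap D_h$. Let $L\ge\ell':=2dK\ell$, with $Lh$ small. Let $V_T$ consist of the functions in $V$ supported in $\overline{\mathbb B}(x_T,L)$, and write
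$$\mathcal E_X(g)=\min_{u\in g+V_T}\langle X\nabla u,\nabla u\rangle\qquad(g\in V).$$

**Lemma 9.** If $u$ is the minimizer for $\mathcal E_Y(g)$, then
$$|\mathcal E_X(g)-\mathcal E_Y(g)|\le\delta\|\nabla u\|^2_{\mathbb B(x_T,\ell')},\qquad\delta:=Ca^{-\min(\alpha,\beta)}.$$

*Proof.* Let $\tilde X$ be $Y$ with $B^0$ replaced by $\tilde A$ on $T$. The media $X,\tilde X,Y$ differ only in $U=\mathbb B(x_T,2d\ell)$. So the gradients of their minimizers differ by at most $C\|\nabla u\|_U$ in $L^2$. By Lemma 3(c), each of the three gradients has $\|\cdot\|_{p,U}$ norm at most $C\|\nabla u\|_{\mathbb B(x_T,\ell')}$.

The operator $X-\tilde X$ involves only the cells touching a face of an $a$-cube in $T$, or touching an $a^2$-cube in $T$ that meets $\partial D_h$. Their volume is at most $C\ell^d/a$. Compare the two minimizers and use (2.2). This bounds $\mathcal E_X-\mathcal E_{\tilde X}$ with the factor $Ca^{-\alpha}$. The replacement argument of (3.1) bounds $\mathcal E_{\tilde X}-\mathcal E_Y$ with the factor $Ca^{-\beta}$. ∎

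**Lemma 10.** Consider tiles whose points $x_T$ are $5L$-separated. Let $X_T$ differ from $X$ only within $\mathbb B(x_T,L)$, and suppose that $X'=X+\sum_T(X_T-X)$ and all $X_T$ are media. If
$$\sum_T|\mathcal E_{X_T}(g)-\mathcal E_X(g)|\le t\|\nabla g\|^2\qquad(g\in V),$$
where each term uses its own space $V_T$, then in the original units $\|R_X-R_{X'}\|\le C(t+Lh)$.

*Proof.* Let $\|f\|=1$ and $u=R_Xf$. Let $v$ minimize the $X'$-energy over $u+\sum_TV_T$. The minimization decouples over the tiles, so $\langle X'\nabla v,\nabla v\rangle\le\langle X\nabla u,\nabla u\rangle+Ct$. Poincaré's inequality gives $\|v-u\|\le CLh$. Insert $v$ in
$$\langle R_{X'}f,f\rangle=\max_{v\in V}\Big(2\int fv-\int mv^2-\langle X'\nabla v,\nabla v\rangle\Big).$$
This gives $R_X-R_{X'}\le C(t+Lh)$. The reverse inequality is proved in the same way. ∎

**Proof of the algebraic rate in Theorem 1.** Take $\ell\asymp h^{-1/2}$, $L=\ell'$ and $\theta=1$. Divide the tiles into a bounded number of $5L$-separated classes, and switch one class at a time.

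In Lemma 9 we have $\|\nabla u\|_{\mathbb B(x_T,L)}\le C\|\nabla g\|_{\mathbb B(x_T,2L)}$. So Lemma 10 applies with $t=C\delta$, and $\|R_A-R_{B^0}\|\le C(\delta+h^{1/2})\le Ch^\gamma$. ∎

## 5. The nearly optimal rate in the plane

Let $d=2$ and fix $\zeta\in(0,\frac12)$. In Section 4 take
$$\ell\asymp h^{-\zeta/2},\qquad H=\delta^{-1/7},\qquad L=H\ell.$$
Then $\log H\asymp\log(1/h)$. Constants may now depend on $\zeta$.

**Proposition 11.** For small $h$, the following holds for every state $X$ and every switch $X\to Y$ of a tile $T$. There is a scalar function $b$, constant on tiles and supported in $\mathbb B(x_T,L/2)$, with $|b|\le\delta^{1/3}$, such that $Y_b=(1+b)Y(1+b)$ satisfies
$$|\mathcal E_{Y_b}(g)-\mathcal E_X(g)|\le Ch^3\|\nabla g\|^2\qquad(g\in V).$$

**Proof of Theorem 1 for $d=2$.** Divide the tiles into $O(H^2)$ classes, each $5L$-separated. Start from $A$ and switch one class at a time, with the corrections of Proposition 11.

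Each point receives at most one factor $1+b$ per class. Since $H^2\delta^{1/3}\to0$, we have $\theta=1+o(1)$ throughout. There are $O(h^{-2})$ tiles, so Lemma 10 applies with $t=Ch$. The final state $B=\theta^2B^0$ is constant on cells, and
$$\|R_A-R_B\|\le CH^3\ell h\le C\ell^2h\le Ch^{1-\zeta}.\qquad∎$$

### 5.1 Tools

We use two published results.

**Factorization** [AIM, Chs. 3, 5, 16]. A solution of a uniformly elliptic divergence-form equation in a disc equals $\tilde u\circ\phi$. Here $\tilde u$ is harmonic, and $\phi$ is a quasiconformal, hence quasisymmetric, homeomorphism of the plane, with constants depending only on ellipticity. In particular, unique continuation holds. This is the only essential use of $d=2$.

**Regular zeros** [AS, §20.2]. Let $\mathcal Q:\mathbb R^N\to\mathbb R^k$ be a quadratic map. Suppose that $M\cdot\mathcal Q$ has negative index at least $k$ for every $M\ne0$. Then $\mathcal Q$ has a zero at which its derivative is onto.

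We also need a computation for the Laplacian. Let $\Pi$ be the orthogonal projection onto gradients in $L^2(\mathbb R^2;\mathbb R^2)$, and put
$$\mathcal Q^0(b)(u)=\int b^2|\nabla u|^2-4\|\Pi(b\nabla u)\|^2.$$

**Lemma 12.** Let $u_i$ be harmonic polynomials, independent modulo constants. Let $M\ne0$ be symmetric, with $\sum M_{ik}\nabla u_i\cdot\nabla u_k\equiv0$. Then $b\mapsto\mathcal Q^0(b)(M)$ has infinite negative index on $C_c^\infty(\mathbb R^2)$.

*Proof.* Let $\mathcal G=-\frac1{2\pi}\log|\cdot|$. For harmonic $u$ we have $2\operatorname{div}(b\nabla u)=\Delta(ub)-u\Delta b$. Therefore
$$4\|\Pi(b\nabla u)\|^2=\int|\nabla(ub)|^2+2\int u^2b\,\Delta b+\langle u\Delta b,\mathcal G*(u\Delta b)\rangle.$$
Also $\int|\nabla(ub)|^2=\int b^2|\nabla u|^2-\int u^2b\,\Delta b$, and $b=-\mathcal G*\Delta b$. It follows that
$$\mathcal Q^0(b)(M)=\tfrac12\iint\mathcal G(x-y)F(x,y)\,\Delta b(x)\,\Delta b(y)\,dx\,dy,$$
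where $F(x,y)=\sum M_{ik}(u_i(x)-u_i(y))(u_k(x)-u_k(y))$.

The polynomial $F$ is symmetric, harmonic in $x$, and zero on the diagonal. It is not identically zero, since $\nabla_x\nabla_yF=-2\sum M_{ik}\nabla u_i(x)\otimes\nabla u_k(y)$. Let $n\ge1$ be its least order of vanishing along the diagonal, attained at $y_0$. Then
$$t^{-n}F(y_0+tx,y_0+ty)\to P(x-y)\qquad(t\to0),$$
where $P\ne0$ is an even homogeneous harmonic polynomial of degree $n$.

Evaluate the form at $b((\cdot-y_0)/t)$ and divide by $t^n$. The term containing $\log t$ vanishes, because $F$ is harmonic in $x$. The limit is $\frac12\langle(P\mathcal G)*\Delta b,\Delta b\rangle$.

Away from the origin, the Fourier transform of $P\mathcal G$ is $P(i\partial)|\xi|^{-2}=c_nP(\xi)|\xi|^{-2-2n}$, with $c_n\neq0$. It takes both signs, since $P$ has mean zero on circles. So the limit form has infinite negative index on Schwartz space, and by density on $C_c^\infty$. Negative definiteness on a finite-dimensional space persists for small $t$. ∎

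### 5.2 Proof of Proposition 11

Take $x_T=0$ and write $\mathbb B_r=\mathbb B(0,r)$. Let $\mathcal H$ be the space of minimizers for $\mathcal E_Y$, modulo constants, with norm $\|\nabla u\|_{D_h}$.

**Step 1: only boundedly many modes matter.** Fix $t>0$. We claim that there is $n=n(t)$ such that, for small $h$ and $\ell\le r\le L/K$,
$$\|\nabla u\|_{\mathbb B_r}\le t\|\nabla u\|_{\mathbb B_{Kr}}+\sum_{i=1}^n|f_i(\nabla u)|\qquad(u\in\mathcal H),$$
for some bounded linear functionals $f_i$ on $L^2(\mathbb B_{Kr})$.

Indeed, Lemma 3(c) and (2.2) control the energy in a thin layer along $\partial D_h$. Cover the rest by boundedly many interior cubes of side comparable to $r$, and apply (2.1) to each. Then subdivide finely and use Poincaré's inequality. The $f_i$ are multiples of differences of the averages of $u$ over the subcubes.

Thus restriction of gradients from $\mathbb B_{Kr}$ to $\mathbb B_r$ is a contraction whose $(n+1)$-st singular value is at most $t$. Its $2n$-th exterior power has norm at most $t^n$.

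Between the radii $L$ and $H^{1/2}\ell$ we compose $J\asymp\log(1/h)$ such maps. The $2n$-th singular value of the composition is at most $t^{J/2}$. For a fixed small $t$, this is at most $h^3$. So there is a subspace $\mathcal F\subset\mathcal H$ of bounded dimension such that
$$\|\nabla u\|_{\mathbb B_{H^{1/2}\ell}}\le h^3\|\nabla u\|\qquad(u\perp\mathcal F).$$

Let $I_r$ be the matrix of the form $\|\nabla u\|^2_{\mathbb B_r}$ in an orthonormal basis of $\mathcal F$. The increasing function $\log\det(I_r+h^6)$ varies by at most $C\log(1/h)$. By pigeonholing, there is $s\in[H^{1/4}\ell,H^{1/2}\ell]$ such that it increases by at most $C$ between $s$ and $Ks$. Since $I_{Ks}\ge I_s$, this implies $I_{Ks}+h^6\le C(I_s+h^6)$.

Let $E$ be the span of the eigenvectors of $I_s$ with eigenvalue greater than $h^6$. Then
$$\|\nabla u\|_{\mathbb B_{Ks}}\le C\|\nabla u\|_{\mathbb B_s}\ \ (u\in E),\qquad\|\nabla(u-\operatorname{pr}_Eu)\|_{\mathbb B_s}\le2h^3\|\nabla u\|\ \ (u\in\mathcal H).\tag{5.1}$$
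It now suffices to find $b$, constant on tiles and supported in $\mathbb B_{s/2}$, such that
$$|b|\le\delta^{1/3}\qquad\text{and}\qquad\mathcal E_{Y_b}=\mathcal E_X\ \text{ on }E.\tag{5.2}$$
Indeed, as in (3.2), the form $\mathcal E_{Y_b}-\mathcal E_X$ on $\mathcal H$ is bounded by $C\|\nabla u\|_{\mathbb B_s}^2$. So (5.1) and (5.2) give the proposition for $g\in\mathcal H$. A general $g$ can be replaced by its $\mathcal E_Y$-minimizer.

**Step 2: a limit problem.** Suppose that (5.2) is impossible in a sequence of instances with $h_j\to0$. Rescale so that $s=1$; the tile size then tends to zero.

Along a subsequence, $\dim E$ is constant, and the domains converge locally to $D_\infty$, which is the plane or a Lipschitz epigraph. The media $Y_j$ have a limit $\bar X$ as in Lemma 4. Let $U$ be the component of $D_\infty\cap\mathbb B_K$ containing $D_\infty\cap\mathbb B_2$.

Choose bases $u_{j,i}$ of $E$ that are orthonormal for $\|\nabla\cdot\|_{\mathbb B_1}$. By (5.1), after adding constants and passing to a subsequence, they converge weakly in $H^1_{\rm loc}(U)$ to $\bar X$-harmonic functions $u_i$.

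The $u_i$ are independent modulo constants. Otherwise, by (2.1), some normalized combination of the $u_{j,i}$ would have energy tending to zero on compact subsets of $U$. By Lemma 3(c), its energy in $\mathbb B_1$ cannot concentrate at $\partial D_\infty$. This contradicts the normalization. Let $E_\infty$ be the span of the $u_i$.

Put $O=D_\infty\cap\mathbb B_{1/2}$. For $b\in C_c^\infty(O)$, let $\pi_jb$ be its tilewise average; then $\pi_jb\to b$ uniformly. Let $\Phi_j(b)$ and $q_j$ be the matrices of $\mathcal E_{Y_{\pi_jb}}-\mathcal E_Y$ and $\mathcal E_X-\mathcal E_Y$ in the basis $u_{j,i}$. By Lemma 9, $|q_j|\le C\delta_j$. We will reach a contradiction by solving $\Phi_j(b)=q_j$.

Expanding the minimum gives, uniformly in $j$,
$$\Phi_j(b)=\mathcal L_jb+\mathcal Q_j(b)+O(\|b\|_\infty^3).$$
With $b$ written for $\pi_jb$, the linear and quadratic terms are the forms
$$2\langle bY\nabla u,\nabla u\rangle\qquad\text{and}\qquad\langle Yb\nabla u,b\nabla u\rangle-4\langle Y\nabla w,\nabla w\rangle.$$
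Here $w\in V_T$ solves $\langle Y\nabla w+\frac12(bY+Yb)\nabla u,\nabla v\rangle=0$ for all $v\in V_T$.

For smooth $b$ the commutators tend to zero, and $\operatorname{div}(bY_j\nabla u_{j,i})=\nabla b\cdot Y_j\nabla u_{j,i}$ converges strongly in $H^{-1}_{\rm loc}$. So Lemma 4 applies to $w$. Along a subsequence, by separability in the supremum norm, $\mathcal L_j\to\mathcal L$ and $\mathcal Q_j\to\mathcal Q$ pointwise. The limits are
$$(\mathcal Lb)(u)=2\int b\,\bar X\nabla u\cdot\nabla u,\qquad\mathcal Q(b)(u)=\int b^2\bar X\nabla u\cdot\nabla u+4\int b\,\bar X\nabla u\cdot\nabla w,$$
where $w=w(b,u)$ is bilinear and satisfies
$$\operatorname{div}\bar X(\nabla w+b\nabla u)=0\ \text{ in }U,\qquad\|\nabla w\|_U\le C\|b\nabla u\|.\tag{5.3}$$

**Step 3: if $M\ne0$ is orthogonal to the range of $\mathcal L$, then $M\cdot\mathcal Q$ has infinite negative index.** The hypothesis says that $\sum M_{ik}\bar X\nabla u_i\cdot\nabla u_k=0$ in $O$. Choose a Lebesgue point $y\in O$ of $\bar X$. After a linear change of variables and multiplication by a constant, we may assume $\bar X(y)=I$.

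For all small $r$ we have the doubling inequality (compare [AE])
$$\|\nabla u\|_{\mathbb B(y,2r)}\le C\|\nabla u\|_{\mathbb B(y,r)}\qquad(u\in E_\infty).\tag{5.4}$$
To prove it, write $u=\tilde u\circ\phi$ with $\phi(y)=0$. By the power series of $\tilde u$, the ratio $\|\nabla\tilde u\|_{\mathbb B_{C\rho}}/\|\nabla\tilde u\|_{\mathbb B_\rho}$ is nondecreasing in $\rho$. The map $\phi$ is quasisymmetric and preserves Dirichlet integrals up to a constant. So for $r\le r_0$, with $r_0$ small and fixed, the ratio in (5.4) is at most
$$C\,\|\nabla u\|_{\mathbb B(y,Cr_0)}\big/\|\nabla u\|_{\mathbb B(y,r_0/C)}.$$
By unique continuation, both expressions are norms on the finite-dimensional space $E_\infty$. This proves (5.4).

Now rescale $\mathbb B(y,r)$ to the unit ball. Choose a basis $u_i^r$ of $E_\infty$ whose gradients are orthonormal there. Let $M^r$ be the matrix of the tensor $M$ in this basis, divided by its norm.

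Let $r\to0$ along a subsequence. The coefficients tend to $I$ in $L^2_{\rm loc}$, and $M^r\to M^0\ne0$. By (5.4) and Caccioppoli's inequality, the $u_i^r$ converge in $H^1_{\rm loc}(\mathbb R^2)$, modulo constants, to harmonic functions $u_i^0$ of polynomial growth. These are polynomials with orthonormal gradients in the unit ball, and $\sum M^0_{ik}\nabla u_i^0\cdot\nabla u_k^0=0$.

Fix $b\in C_c^\infty(\mathbb R^2)$ in the rescaled variables. By (5.3), $\nabla w(b,u_i^r)\rightharpoonup-\Pi(b\nabla u_i^0)$. So the normalized, rescaled forms $M\cdot\mathcal Q$ converge pointwise to $\mathcal Q^0(\cdot)(M^0)$. Lemma 12 proves the claim.

**Step 4: exact cancellation.** Let $k$ be the dimension of the space of symmetric matrices containing the values of $\Phi_j$. Let $\mathcal N$ be the orthogonal complement of the range of $\mathcal L$.

By Step 3 and the compactness of the unit sphere of $\mathcal N$, there is a finite-dimensional space $W\subset C_c^\infty(O)$ with two properties. First, $\mathcal L(W)$ is the whole range of $\mathcal L$. Second, for every nonzero $M\in\mathcal N$, the form $M\cdot\mathcal Q$ has negative index at least $2k$ on $W$.

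The spaces $W_j=W\cap\ker\mathcal L_j$ have codimension at most $k$ in $W$. Along a subsequence they converge to a space $W_\infty$, on which the indices are still at least $k$. So $\operatorname{pr}_{\mathcal N}\mathcal Q$ has a regular zero on $W_\infty$. Consequently
$$\Psi(b',b'')=\mathcal Lb'+\mathcal Q(b'')$$
has a regular zero on $W\times W_\infty$.

Put $t_j=\delta_j^{2/5}$. The continuous maps
$$\Psi_j(b',b'')=t_j^{-2}\Big(\Phi_j\big(t_j^2b'+t_j\operatorname{pr}_{W_j}b''\big)-q_j\Big)$$
converge to $\Psi$ locally uniformly. Restrict them to a $k$-dimensional slice through the regular zero on which $\Psi$ is a local diffeomorphism. By Brouwer's theorem, $\Psi_j$ has a zero nearby for large $j$.

Thus $\Phi_j(b)=q_j$ has a solution with $\|b\|_\infty\le Ct_j\le\delta_j^{1/3}$. Then $\pi_jb$ satisfies (5.2), a contradiction. ∎

## 6. Remaining proofs

We return to the original units.

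### Theorem 1 for $d=1$

We use the Combes–Thomas argument. Let $\phi$ be constant on cells, with sufficiently small increments between neighbours. By (1.1) and Schur's test, $\|e^\phi Ae^{-\phi}-A\|\le\lambda/2$. Hence $A^{-1}$ also satisfies the decay estimate in (1.1), with a larger $\kappa$.

Put $z=A^{-1}1$. Summing this decay over cells gives $\|z\|_c\le Ch^{1/2}$, and $|\langle A^{-1}1_I,1_{D\setminus I}\rangle|\le Ch$ for intervals $I$ made of cells. Subtracting from $\sigma$ its average on a given cell, and summing again, gives
$$\|A^{-1}\sigma-z\sigma\|\le Ch\|\sigma'\|\qquad(\sigma\in H^1(D)).$$

Partition $D$ into such intervals $I$, of length between $kh$ and $3kh$. Define $B^{-1}=\operatorname{avg}_Iz$ on $I$. This average lies in $[1/\Lambda-C/k,\,1/\lambda+C/k]$. So $\lambda'\le B\le\Lambda'$ for a fixed large $k$.

The fluxes $\sigma=A(R_Af)'$ and $\tau=B(R_Bf)'$ have $H^1$ norm at most $C\|f\|$. Moreover,
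$$\langle(R_A-R_B)f,f\rangle=\langle A^{-1}\sigma-z\sigma,\tau\rangle+\int(z-B^{-1})\sigma\tau .$$
The function $z-B^{-1}$ has mean zero on each $I$. So both terms are $O(h\|f\|^2)$. ∎

### The lower bound

Let $A=a(x_1/h)I$, where $a$ is smooth, nonconstant and $1$-periodic, with values in $[\lambda,\Lambda]$. Let $\bar a$ be its harmonic mean, and put $\Phi(x_1)=\bar a\int_0^{x_1}a(t/h)^{-1}dt$.

Choose $\chi\in C_c^\infty(D)$ equal to $x_1$ on a ball, and put $u=\chi(\Phi(x_1),x_2,\dots,x_d)$. For small $h$ we have $u=R_Af$, with $f$ bounded uniformly in $h$.

Choose $\psi\in C_c^\infty((0,1)^d)$ with $\int a^{-1}\partial_1\psi>0$, and extend it periodically. Let $\psi_h=h\psi(\cdot/h)$ on the cells contained in the concentric ball of half the radius, and $\psi_h=0$ elsewhere.

For every admissible $B$, integration cell by cell gives $\int B\nabla u\cdot\nabla\psi_h\ge c>0$. On the other hand, $\int B\nabla R_Bf\cdot\nabla\psi_h=O(h)$. Integrating by parts in each cell, we get
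$$c-Ch\le\Big|\int(u-R_Bf)\,B:\nabla^2\psi_h\Big|\le Ch^{-1}\|R_Af-R_Bf\|.$$
This completes the proof of Theorem 1. ∎

### Proof of Theorem 2

Use the measure $\varepsilon^{-1}dx\,dy$ on $\Omega$. For $U\in H^1(\Omega)$, let $\bar U\in H^1(D)$ be its average over $0<y<\varepsilon g_0$. Poincaré's inequality on vertical segments gives
$$\|U-\bar U\|_\Omega\le\varepsilon g_1\|\partial_yU\|_\Omega.\tag{6.1}$$
Let $\mathcal W=\{W\in H^1(\Omega):\bar W=0\}$. Regard $F\in L^2(D;\mathbb R^d)$ as a horizontal field on $\Omega$, and define $A$ by
$$\langle AF,F\rangle=\min_{W\in\mathcal W}\|F+\nabla W\|_\Omega^2 .$$
If $W_F$ is the minimizer, then $\langle AF,F'\rangle=\langle F+\nabla W_F,F'\rangle_\Omega$. Taking $W=0$ gives $A\le g_1$. Jensen's inequality in the slab $0<y<\varepsilon g_0$ gives $A\ge g_0$.

Let $F$ be supported in an $\varepsilon$-cell $c$, and put $\phi(x)=\operatorname{dist}(x,c)/(4g_1\varepsilon)$. Test the equation for $W_F$ with $e^{2\phi}W_F\in\mathcal W$. By (6.1), we get $\|e^\phi\nabla W_F\|_\Omega\le2\|F\|_\Omega$. So $A$ satisfies (1.1) with $h=\varepsilon$, and $\kappa$ depends only on $g_1$.

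Now let $U$ solve the Neumann problem, and put $\hat f=\varepsilon^{-1}\int f\,dy$. Test with $v+W_{\nabla v}$, where $v\in H^1(D)$. Since $U-\bar U\in\mathcal W$,
$$\langle A\nabla\bar U,\nabla v\rangle+\int_Dg\bar Uv-\int_D\hat fv=\langle f-U,W_{\nabla v}\rangle_\Omega-\langle U-\bar U,v\rangle_\Omega .$$
By (6.1), the right side is $O(\varepsilon\|f\|_\Omega\|v\|_{H^1})$. Taking $m=g$ and $V=H^1(D)$, we obtain $\|U-R_A\hat f\|_\Omega\le C\varepsilon\|f\|_\Omega$. Theorem 1 finishes the proof. ∎
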